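# A short proof of the Lehrer–Zhang presentation of the endomorphism algebra of quantum tensor space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be the three-dimensional simple module of $U_q(\mathfrak{sl}_2)$. Lehrer and Zhang proved that $\operatorname{End}_{U_q}(V^{\otimes r})$ is the quotient of the Birman–Murakami–Wenzl algebra by one explicit relation $\Phi=0$ on four strands. We prove this by a direct induction on $r$, which reduces the theorem to a statement about $1+(r-1)^2$ monomials in a Hecke algebra. The argument covers the quantum and classical cases together, and also proves surjectivity. The only representation theory it needs is complete reducibility and the Clebsch–Gordan rule for $\mathfrak{sl}_2$.

## 1. Introduction

### The theorem

We treat two cases at once.

* **Quantum case:** $K=\mathbb C(q^{1/2})$ and $U=U_q(\mathfrak{sl}_2)$.
* **Classical case:** $K=\mathbb C$, $q=1$ and $U=U(\mathfrak{sl}_2)$.

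Put
$$t=q^2,\qquad z=t-t^{-1},\qquad \kappa=t+t^{-1},\qquad \delta=\kappa+1 .$$
In the quantum case, $B_r$ is the Birman–Murakami–Wenzl (BMW) algebra over $K$. It has generators $g_i^{\pm1},e_i$ for $1\le i<r$, subject to the braid relations for the $g_i$ and
$$g_i-g_i^{-1}=z(1-e_i),\qquad g_ie_i=e_ig_i=t^{-2}e_i,\qquad e_ig_j^{\pm1}e_i=t^{\pm2}e_i\quad(|i-j|=1). \tag{1}$$
In the classical case, $B_r$ is the Brauer algebra $B_r(3)$, and the $g_i$ are the simple transpositions. These relations hold there too. We set $B_0=B_1=K$.

Let $V$ be the simple $U$-module of highest weight $2$, and put $E_r=\operatorname{End}_U(V^{\otimes r})$. Let $\eta:B_r\to E_r$ be the standard action, in which $g_i$ is the $R$-matrix on the factors $i,i+1$.

Following [LZ08], set
$$f_i=t-g_i-(1-t^{-1})e_i,\qquad F=f_1f_3,\qquad h=g_1g_3^{-1},$$
$$\Phi=a\,Fe_2F-b\,F-c\,Fe_2(he_2h^{-1})F+d\,Fe_2(hg_2h^{-1})F\ \in B_4,$$
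where
$$a=1+(1-t^{-1})^2,\qquad b=1+(1-t)^2+(1-t^{-1})^2=(\kappa-1)^2,\qquad d=\kappa-2,$$
$$c=\kappa^{-2}\big(1+(2+t^{-1})(1-t^{-1})^2+(1+t)(1-t^{-1})^4\big).$$
This is the element called $\Phi_q$ in [LZ08] in the quantum case, and $\Phi$ in the classical case.

**Theorem** (Lehrer–Zhang [LZ08]). *The map $\eta:B_r\to E_r$ is surjective. It is injective for $r\le3$. For $r\ge4$ its kernel is the two-sided ideal generated by $\Phi$.*

### Previous proofs

The theorem was conjectured in [LZ10], which also establishes surjectivity and $\eta(\Phi)=0$. The proof in [LZ08] uses:

* the cellular structures of the Brauer and BMW algebras;
* a criterion for an ideal of a cellular algebra to contain the radical;
* the classification of the simple modules killed by $\Phi$;
* the results of Doran, Wales and Hanlon [DWH] on composition factors of cell modules;
* a specialisation argument to pass from $q=1$ to generic $q$.

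Lehrer and Zhang later found a second route, valid for every orthogonal group [LZ12, LZ15]. It takes the classical second fundamental theorem of invariant theory as input, reduces its relations to one generator by calculations with Brauer diagrams, and reaches the quantum case by deformation.

For the Brauer algebra, Hu and Xiao [HX] extended the result to all characteristics other than $2$, starting from an integral basis of the kernel. Bowman, Enyang and Goodman [BEG] describe the kernel integrally using Murphy bases.

### What is new

The contribution here is the proof. It uses no cellular algebras, decomposition numbers, fundamental theorems of invariant theory or deformation. Surjectivity and $\eta(\Phi)=0$ are proved rather than quoted. The proof also shows that only the leading term of the relation matters.

**Theorem A.** *Let $\Psi\in B_4$ be any element such that*

1. *$\eta(\Psi)=0$, and*
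2. *$\Psi$ is a nonzero multiple of $f_1f_3$ modulo the ideal generated by the $e_i$.*

*Put $A_r=B_r/\langle\Psi\rangle$ for $r\geq4$, and $A_r=B_r$ for $r\le3$. Then $\eta$ induces an isomorphism $A_r\to E_r$ for every $r$.*

The element $\Phi$ visibly satisfies condition 2, and we check condition 1 in §4. The Lehrer–Zhang theorem follows.

The method comes from Jones's basic construction [J], as used by Wenzl to analyse the semisimple Brauer and BMW algebras and their trace quotients [W88, W90]; see also [TW, GW]. Lemma 1 below is due to Birman and Wenzl [BW], and Lemma 2 is a form of the basic construction. We prove both. Our observation is that Wenzl's induction can be run directly in the algebra $A_r$ given by generators and relations. The radical of $B_r$, which is the main difficulty in [LZ08], then never appears.

## 2. Standard facts

### Relations

Reversing words is an anti-automorphism of $B_r$. Generators whose indices differ by at least $2$ commute, and $e_i^2=\delta e_i$. For $|i-j|=1$ and $x\in\{g,e\}$,
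$$g_ig_jx_i=x_jg_ig_j,\qquad g_ig_je_i=e_je_i,\qquad e_ie_je_i=e_i. \tag{2}$$

In the classical case these facts are read off from diagrams. In the quantum case, $e_i$ is a Laurent polynomial in $g_i$ by (1). This gives the commutation rule, the value of $e_i^2$ and the first identity in (2). Then (1) gives
$$e_je_i=g_ig_je_ig_j^{-1}g_i^{-1}e_i=g_ig_je_i,\qquad e_ie_je_i=e_ig_ig_je_i=e_i .$$

### Modules

Let $V_j$ be the simple module of highest weight $2j$, so $V=V_1$. Tensor powers of $V$ are direct sums of the $V_j$, we have $\operatorname{End}_U(V_j)=K$, and
$$V_j\otimes V\cong V_{j+1}\oplus V_j\oplus V_{j-1}\qquad(j\ge1).$$

Write $[\lambda_2,\lambda_1,\lambda_0]$ for the element of $E_2$ acting on $V_j\subset V\otimes V$ by $\lambda_j$. The action $\eta$ is given on adjacent factors by
$$g=[t,-t^{-1},t^{-2}],\qquad e=[0,0,\delta],\qquad\text{so that}\qquad f=[0,\kappa,0]. \tag{3}$$

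We use the coordinates of [LZ10]. The raising operator $\xi$ acts on a weight basis of $V$ by $v_-\mapsto v_0\mapsto v_+$. Its coproduct is $\xi\otimes k+1\otimes\xi$, where $kv_\pm=t^{\pm1}v_\pm$ and $kv_0=v_0$. Omitting tensor signs, the weight $2$ space of $V\otimes V$ is spanned by
$$v_0v_+-t\,v_+v_0\in V_1,\qquad t\,v_0v_++v_+v_0\in V_2. \tag{4}$$

We have $e=\cup\cap$ for the module maps $\cup:K\to V\otimes V$ and $\cap:V\otimes V\to K$ given by
$$\cup(1)=t\,v_+v_--t\,v_0v_0+v_-v_+,$$
$$\cap(v_+v_-)=1,\qquad \cap(v_0v_0)=-t^{-1},\qquad \cap(v_-v_+)=t^{-1},$$
with $\cap$ zero on the other basis tensors. The coefficient matrices of $\cup$ and $\cap$ are mutually inverse, so
$$(\cap\otimes1_V)(1_V\otimes\cup)=1_V=(1_V\otimes\cap)(\cup\otimes1_V). \tag{5}$$

## 3. Proof of Theorem A

Let $r\ge2$. We compare $A_r$ with $E_r$ on the ideal generated by $e_{r-1}$, and then modulo that ideal. In Lemma 1, $B_s$ stands for its image in $B_r$ when $s<r$.

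**Lemma 1.** $B_re_{r-1}B_r=B_{r-1}e_{r-1}B_{r-1}$.

*Proof.* Let $L_i$ be the subalgebra spanned by $1,g_i,e_i$. It is also spanned by $1,g_i^{-1},e_i$. For $|i-j|=1$, (1) and (2) give
$$e_iL_je_i\subseteq Ke_i,\qquad g_ie_i\in Ke_i,\qquad g_ig_je_i=e_je_i,\qquad g_ie_je_i=g_j^{-1}e_i .$$
Hence $L_iL_je_i\subseteq L_je_i$, and by reversal $e_iL_jL_i\subseteq e_iL_j$. Also $g_iL_jg_i^{-1}=g_j^{-1}L_ig_j$ by (2). Together these give $L_iL_jL_i\subseteq L_jL_iL_j$.

We show by induction that
$$B_r=B_{r-1}L_{r-1}B_{r-1},\qquad B_re_{r-1}=B_{r-1}e_{r-1}.$$
Both are clear for $r=2$. For $r\ge3$, substitute $B_{r-1}=B_{r-2}L_{r-2}B_{r-2}$. Since $B_{r-2}$ commutes with $L_{r-1}$, the inclusions above give
$$L_{r-1}B_{r-1}L_{r-1}\subseteq B_{r-1}L_{r-1}B_{r-1},\qquad L_{r-1}B_{r-1}e_{r-1}\subseteq B_{r-1}e_{r-1}.$$
So $B_{r-1}L_{r-1}B_{r-1}$ is a subalgebra containing all the generators, and $B_{r-1}e_{r-1}$ is a left ideal. This proves both equalities. The second equality and its reversal give the lemma. ∎

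Let $T_r\subseteq V^{\otimes r}$ be the sum of the isotypic components whose type does not occur in $V^{\otimes(r-2)}$. We embed $E_{s-1}$ in $E_s$ by $x\mapsto x\otimes1_V$.

**Lemma 2.** *The following sequence is exact:*
$$0\longrightarrow E_{r-1}\otimes_{E_{r-2}}E_{r-1}\xrightarrow{\ x\otimes y\,\mapsto\, xe_{r-1}y\ }E_r\xrightarrow{\ \text{restriction}\ }\operatorname{End}_U(T_r)\longrightarrow0 .$$

*Proof.* Put $X=V^{\otimes(r-2)}$ and $Y=V^{\otimes r}$. By (5), the maps
$$x\mapsto(x\otimes1_V)(1_X\otimes\cup),\qquad y\mapsto(1_X\otimes\cap)(y\otimes1_V)$$
identify $E_{r-1}$ with $\operatorname{Hom}_U(X,Y)$ as a right $E_{r-2}$-module, and with $\operatorname{Hom}_U(Y,X)$ as a left one. The first map of the sequence becomes composition,
$$\operatorname{Hom}_U(X,Y)\otimes_{\operatorname{End}_U(X)}\operatorname{Hom}_U(Y,X)\to\operatorname{End}_U(Y).$$

Write $X=\bigoplus_j V_j\otimes P_j$ and $Y=\bigoplus_j V_j\otimes Q_j$, with multiplicity spaces $P_j$ and $Q_j$. Our map is the direct sum of the composition maps
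$$\operatorname{Hom}(P_j,Q_j)\otimes_{\operatorname{End}(P_j)}\operatorname{Hom}(Q_j,P_j)\to\operatorname{End}(Q_j).$$
If $P_j\ne0$ this is bijective, because $P_j^*\otimes_{\operatorname{End}(P_j)}P_j\cong K$. If $P_j=0$ its source is zero. Finally, $\operatorname{End}_U(T_r)=\bigoplus_{P_j=0}\operatorname{End}(Q_j)$. ∎

Put $H_r=A_r/A_re_{r-1}A_r$. By Lemma 2, $e_{r-1}$ kills $T_r$, so $H_r$ acts on $T_r$.

**Lemma 3.** *The map $H_r\to\operatorname{End}_U(T_r)$ is bijective.*

*Proof.* We find a spanning set of $H_r$ that maps to a basis.

*Spanning.* All the $e_i$ vanish in $H_r$, since they are conjugate by (2). So $H_r$ is generated by the $f_i=t-g_i$. The quadratic and braid relations become
$$f_i^2=\kappa f_i,\qquad f_if_{i+1}f_i-f_i=f_{i+1}f_if_{i+1}-f_{i+1}.$$
Let $u=f_1f_2f_1-f_1=f_2f_1f_2-f_2$, with $u=0$ if $r=2$. For $r\geq3$ we have $f_iu=uf_i=\kappa u$ for $i=1,2$.

If $r\ge4$, the relation $\Psi=0$ says $f_1f_3=0$, so $uf_3=0$. Multiplying
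$$f_2f_3f_2-f_2=f_3f_2f_3-f_3$$
on the left by $u$ gives $\kappa u=0$. Thus $Ku$ is always an ideal, and it is zero unless $r=3$.

Conjugation by $g_mg_{m+1}\cdots g_{r-1}$ sends $f_i$ to $f_{i+1}$ for $m\le i\le r-2$. Taking $m=3$ gives $f_1f_j=0$ for all $j\ge3$. Taking $m=1$ then shows that in $H_r/Ku$,
$$f_if_j=0\quad(|i-j|\ge2),\qquad f_if_jf_i=f_i\quad(|i-j|=1).$$
So a word in the $f_i$ vanishes or can be shortened, unless its indices run monotonically in steps of one. Let $f_{ij}=f_if_{i\pm1}\cdots f_j$ be the monotone word from $i$ to $j$, with $f_{ii}=f_i$. Then $H_r$ is spanned by
$$1,\qquad f_{ij}\quad(1\le i,j\le r-1),\qquad\text{and also } u \text{ if } r=3. \tag{6}$$

*Independence.* Let $W\subseteq V^{\otimes r}$ be the space of weight $2r-2$. It lies in $T_r$, since this weight does not occur in $V^{\otimes(r-2)}$. It has a basis $w_1,\dots,w_r$, where $w_i$ has $v_0$ in position $i$ and $v_+$ elsewhere.

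By (3) and (4), the matrix of $f_i$ in this basis is $\alpha_i\alpha_i^{\mathsf T}$, where
$$\alpha_i=q^{-1}w_i-q\,w_{i+1}.$$
Since $\alpha_i^{\mathsf T}\alpha_{i+1}=-1$, the word $f_{ij}$ acts as $\pm\alpha_i\alpha_j^{\mathsf T}$. The $r-1$ vectors $\alpha_i$ are linearly independent and span a proper subspace of $W$. Hence $1$ and the $f_{ij}$ act linearly independently on $W$.

If $r=3$, then $u$ acts as zero on $W$. However, $T_3$ also contains the invariant line of $V^{\otimes3}$. Both $f_1$ and $f_2$ act on this line by $\kappa$, because $V_j\otimes V$ and $V\otimes V_j$ contain $V_0$ only for $j=1$. So $u$ acts on it by $\kappa^3-\kappa\ne0$. In every case, the elements (6) act linearly independently on $T_r$.

*Counting.* For $m\ge2$, the Clebsch–Gordan rule shows that the constituents of $V^{\otimes m}$ are exactly $V_0,\dots,V_m$. As $\dim W=r$, it follows that
$$T_r\cong V_r\oplus V_{r-1}^{\oplus(r-1)},$$
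with one extra summand $V_0$ when $r=3$. So $\dim\operatorname{End}_U(T_r)$ is $1+(r-1)^2$, plus $1$ when $r=3$. This is the number of elements in (6). ∎

**Proof of Theorem A.** We use induction on $r$. For $r\le1$ both algebras are $K$.

For $r\ge2$ there are natural homomorphisms $A_{r-2}\to A_{r-1}\to A_r$, and $e_{r-1}$ commutes with the image of $A_{r-2}$. So $x\otimes y\mapsto xe_{r-1}y$ defines the first arrow in the top row of the commutative diagram
$$\begin{array}{ccccccccc}
&&A_{r-1}\otimes_{A_{r-2}}A_{r-1}&\longrightarrow&A_r&\longrightarrow&H_r&\longrightarrow&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\longrightarrow&E_{r-1}\otimes_{E_{r-2}}E_{r-1}&\longrightarrow&E_r&\longrightarrow&\operatorname{End}_U(T_r)&\longrightarrow&0 .
\end{array}$$
The rows are exact by Lemmas 1 and 2. The left vertical map is bijective by induction, and the right one by Lemma 3. By the snake lemma, the middle one is bijective. ∎

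## 4. The element $\Phi$ acts as zero

It remains to check that $\eta(\Phi)=0$. This is known [LZ10, Proposition 7.3]. We give a direct verification, which reduces to one identity in the three-dimensional algebra $E_2$. We omit $\eta$ from the notation.

For $i=1,2,3$, let $\cup_i:V^{\otimes2}\to V^{\otimes4}$ and $\cap_i:V^{\otimes4}\to V^{\otimes2}$ be $\cup$ and $\cap$ in positions $i,i+1$. Then $e_i=\cup_i\cap_i$, with $\cup_i$ injective and $\cap_i$ surjective.

Let $|i-j|=1$. By (5), $\cap_j\cup_i=1$. So (2) reads $g_ig_j\cup_i\cap_i=\cup_j\cap_jg_ig_j=\cup_j\cap_i$, and cancelling gives
$$g_ig_j\cup_i=\cup_j,\qquad \cap_jg_ig_j=\cap_i. \tag{7}$$

**Step 1: rewriting $\Phi$.** For $x\in\{g,e\}$, (2) gives $hx_2h^{-1}=(g_1g_2)x_3(g_1g_2)^{-1}$. By (7),
$$\cap_2\,hx_2h^{-1}=\cap_1x_3(g_1g_2)^{-1}=x\,\cap_1(g_1g_2)^{-1}=x\,\cap_2 .$$
Therefore
$$\Phi=F\cup_2\,p\,\cap_2F-bF,\qquad\text{where } p=a+dg-ce\in E_2. \tag{8}$$

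Note that $a=1+dt^{-1}$ and $b=a+dt$. By (3),
$$p=[\,b,\ 1,\ b\kappa^{-2}\,].$$
To check the last entry, expand $\kappa^2c=t-t^{-1}+2t^{-2}-2t^{-3}+t^{-4}$. Then both $\kappa^2c\,\delta$ and $\kappa^2(a+dt^{-2})-b$ equal
$$t^2+t+t^{-1}-t^{-2}+t^{-3}-t^{-4}+t^{-5}.$$

**Step 2: computing $S=\cap_2F\cup_2$.** For $x,y\in E_2$ put $x*y=\cap_2(x\otimes y)\cup_2$, so that $S=f*f$. From (1) and (5),
$$1*1=\delta,\qquad g*1=1*g=t^2,\qquad e*x=x*e=x .$$
By (7),
$$g*g^{-1}=(\cap_2g_1)(g_3^{-1}\cup_2)=(\cap_1g_2^{-1})(g_2\cup_3)=e.$$
Since $g=g^{-1}+z(1-e)$, it follows that $g*g=e+z(t^2-g)$. Hence $(t-g)*(t-g)=t^2-zg+e$, and
$$S=t^2-zg+e-2(1-t^{-1})(t-g)+(1-t^{-1})^2e=(1+dt)-dg+ae .$$
By (3),
$$S=[\,1,\ b,\ 1+(1+d)\delta\,]=[\,1,\ b,\ \kappa^2\,].$$
Thus $S$ is invertible and $pS=b$.

**Step 3: conclusion.** By (8), $\Phi\cup_2=F\cup_2(pS-b)=0$. Since $F^2=\kappa^2F$, we have $\Phi F=\kappa^2\Phi$, and so $\Phi F\cup_2=0$.

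The map $F\cup_2$ has rank $9$, because $\cap_2F\cup_2=S$ is invertible. The map $F=f\otimes f$ also has rank $9$, so the two have the same image. Therefore $\kappa^2\Phi=\Phi F=0$.

Theorem A now applies with $\Psi=\Phi$. This proves the Lehrer–Zhang theorem in both cases. ∎

**Remarks.**

1. The quasi-idempotence of $\Phi$ was not needed, and it follows without further calculation. Since $B_2\cong E_2$ and $B_3\cong E_3$, Lemmas 1 and 2 show that $\eta$ is injective on $I=B_4e_3B_4$. So $I\Phi\subseteq I\cap\ker\eta=0$. As $\Phi+bF\in I$, we get $\Phi^2=-bF\Phi=-b\kappa^2\Phi$ in $B_4$.

2. Beyond §2, we used only that $\kappa$ and $\kappa\pm1$ are nonzero. So the proof also applies over $\mathbb C$ to every $q\neq0$ that is not a root of unity.

## 5. A by-product: all orthogonal groups

This section is not needed for the theorem. It shows that the same induction gives the main result of [LZ12] over $\mathbb C$, without the classical second fundamental theorem.

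Let $V=\mathbb C^n$ have a basis with $(y_i,y_j)=1$ if $i+j=n+1$, and $(y_i,y_j)=0$ otherwise. Take $B_r=B_r(n)$ and $E_r=\operatorname{End}_{O(V)}(V^{\otimes r})$. Here we quote Brauer's theorem [Br] that $B_r\to E_r$ is surjective.

Put $m=\lfloor(n+1)/2\rfloor$. Consider the set formed by the first $m$ top vertices and the last $n+1-m$ bottom vertices of a diagram on $n+1$ strands. Let $\Psi\in B_{n+1}$ be the alternating sum of the $(n+1)!$ diagrams that match this set with its complement. It acts as zero because $\Lambda^{n+1}V=0$. Modulo the $e_i$, it is up to sign the antisymmetriser $F'$ of $\mathfrak S_m\times\mathfrak S_{n+1-m}$.

**Corollary** ([LZ12, Theorem 4.3]). *For $r\ge n+1$, the element $\Psi$ generates the kernel of $B_r(n)\to E_r$.*

*Proof.* Put $A_r=B_r/\langle\Psi\rangle$, with $A_r=B_r$ for $r\le n$. Lemmas 1 and 2 and the induction carry over unchanged, so only Lemma 3 needs a new proof. Surjectivity follows from Brauer's theorem. Since $H_r$ is a quotient of $\mathbb C\mathfrak S_r$, it remains to show that each simple $H_r$-module $S^\lambda$ occurs in $T_r$.

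Let $\lambda'_j$ be the column lengths of $\lambda$. If $\lambda_1'+\lambda_2'\ge n+1$, then $\lambda'$ dominates $(n+1-m,m,1^{r-n-1})$. Young's rule then gives $F'S^\lambda\ne0$, which is impossible. So $\lambda_1'+\lambda_2'\le n$.

It follows that every contraction kills the tensor
$$\bigotimes_j\,(y_1\wedge\dots\wedge y_{\lambda_j'}).$$
Its $\mathfrak S_r$-translates therefore span a copy of $S^\lambda$ killed by $B_re_{r-1}B_r$. By Lemma 2 and Brauer's theorem, the image of this ideal contains the projection onto the complement of $T_r$. So this copy lies in $T_r$. ∎
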